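# Determinant formulas for overlaps and form factors of nested Bethe vectors in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in $\mathfrak{gl}(m|n)$-invariant integrable models, for all $m$ and $n$, the form factor of every monodromy matrix entry is a single explicit determinant in the Bethe roots. Such formulas were previously known only for $m+n\le 3$. They follow from an extension of Slavnov's scalar product formula to arbitrary rank. The method also gives all diagonal form factors in the trigonometric $U_q(\widehat{\mathfrak{gl}}_N)$ models, which is new even for $N=3$.

## 1. Introduction

Slavnov's formula [2] expresses the scalar product of an on-shell and an off-shell $\mathfrak{gl}(2)$ Bethe vector as a determinant. It leads to determinant formulas for form factors [3], on which the form factor approach to correlation functions rests. For the nested Bethe ansatz, the best results known to me are the following.

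* **Rank two.** Belliard, Pakuliak, Ragoucy and Slavnov obtained determinants for the $\mathfrak{gl}(3)$ overlap with twist $\mathrm{diag}(1,\kappa,1)$ and for the $\mathfrak{gl}(3)$ form factors [4, 5]. Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov treated $\mathfrak{gl}(2|1)$ and $\mathfrak{gl}(1|2)$ [1, 6]. For $U_q(\widehat{\mathfrak{gl}}_3)$, Slavnov [7] obtained the form factor of $T_{22}$, but his method does not give those of $T_{11}$ and $T_{33}$.
* **Arbitrary rank.** The scalar product is known as a sum over exponentially many partitions, and the norm is a Gaudin determinant [8, 9, 10]. The review [11, §4.2] records that no other determinant representation was known beyond rank two.
* **Separation of variables.** For $\mathfrak{sl}(N)$ spin chains in particular representations, overlaps and form factors are determinants whose entries are integrals or sums of products of Q-functions [12]. These formulas are tied to a given chain, and their size grows with its length.

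The conclusion of [1] poses the $\mathfrak{gl}(m|n)$ form factor problem. We solve it here, for arbitrary vacuum eigenvalues.

1. **Theorem 1** gives a determinant for the overlap of two on-shell vectors whose twists differ in any one entry. It also gives a determinant for the scalar product of an on-shell vector with a vector on which the first-level Bethe equations are not imposed. For $\mathfrak{gl}(2)$ this is the setting of Slavnov's formula.
2. **Theorem 2** gives determinants for the form factors of all $T_{ij}(z)$.
3. **Theorem 3** gives twisted overlaps and all diagonal form factors for $U_q(\widehat{\mathfrak{gl}}_N)$.

All three use essentially one matrix, a weighted graph Laplacian whose vertices are the Bethe roots of the two states. A determinant indexed by both sets of roots appears for $\mathfrak{gl}(2)$ in [15].

The proof is a residue induction in the manner of Korepin and Izergin [16], with one change: we translate all roots of one state simultaneously. Poles between different nesting levels of a single state then never have to be examined. Off-diagonal form factors follow by the zero modes method of [5].

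## 2. Setting and results

### 2.1. Models and Bethe vectors

Let $N=m+n$, with $m\ge1$ and $n\ge0$. Put $[i]=0$ for $i\le m$, $[i]=1$ for $i>m$, and $\sigma_i=(-1)^{[i]}$. We scale the constant $c$ of the $R$-matrix to $1$.

A *model* consists of operators $T_{ij}(u)$ of parity $[i]+[j]$ satisfying the RTT relation

$$[T_{ij}(u),T_{kl}(v)\}=\frac{(-1)^{[i]([k]+[l])+[k][l]}}{u-v}\bigl(T_{kj}(v)T_{il}(u)-T_{kj}(u)T_{il}(v)\bigr),\tag{1}$$

together with even vacuum vectors such that $\langle0|0\rangle=1$ and

$$T_{ij}(u)|0\rangle=\delta_{ij}\lambda_i(u)|0\rangle,\qquad \langle0|T_{ji}(u)=\delta_{ij}\lambda_i(u)\langle0|\qquad(i\ge j).$$

Set $\alpha_\nu=\lambda_\nu/\lambda_{\nu+1}$ and

$$f(u,v)=\frac{u-v+1}{u-v},\qquad f_i(u,v)=\frac{u-v+\sigma_i}{u-v},\qquad \gamma_\nu(u,v)=\begin{cases}f_\nu(u,v),&\nu\ne m,\\ (u-v)^{-1},&\nu=m.\end{cases}$$

A collection of roots is $\bar t=(\bar t^1,\dots,\bar t^{N-1})$. The elements of $\bar t^\nu$ have *colour* $\nu$, and $\bar t^0=\bar t^N=\emptyset$. A function evaluated on a set means the product over that set.

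We use the Bethe vectors of [8, Proposition 4.1]. They are symmetric in each colour, and $\mathbb B(\emptyset)=|0\rangle$. If $a$ is the smallest colour in $\bar t$ and $u_a\in\bar t^a$ is fixed, then

$$\mathbb B(\bar t)=\sum_{j>a}\ \sum_{\substack{u_\nu\in\bar t^\nu\\ a<\nu<j}}
\frac{\prod_{\nu=a+1}^{j-1}\frac{\sigma_\nu\alpha_\nu(u_\nu)\gamma_\nu(\bar t^\nu\setminus u_\nu,u_\nu)}{u_\nu-u_{\nu-1}}}{h\,\prod_{\nu=a}^{j-1}f_{\nu+1}(\bar t^{\nu+1},u_\nu)}\;
\frac{T_{aj}(u_a)}{\lambda_{a+1}(u_a)}\,\mathbb B(\bar t\setminus\{u_a,\dots,u_{j-1}\}).\tag{2}$$

Here $h=\prod_{u\in\bar t^m\setminus u_m}(u-u_m+1)$ if $a=m$, and $h=1$ otherwise. The dual vector $\mathbb C(\bar t)$ is the image of $\mathbb B(\bar t)$ under the graded antimorphism $\Psi:T_{ij}\mapsto(-1)^{[i][j]+[i]}T_{ji}$.

Define

$$\Lambda_i(z|\bar t)=f_i(z,\bar t^{i-1})\,f_i(\bar t^i,z).$$

The collection $\bar t$ is *on-shell with twist* $(\kappa_1,\dots,\kappa_N)$ if it satisfies the Bethe equations

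$$\alpha_\nu(w)=\frac{\kappa_{\nu+1}\Lambda_{\nu+1}(w|\bar t\setminus w)}{\kappa_\nu\Lambda_\nu(w|\bar t\setminus w)}\qquad\text{for all }\nu\text{ and all }w\in\bar t^\nu.\tag{3}$$

In that case $\mathbb B(\bar t)$ and $\mathbb C(\bar t)$ are eigenvectors of $\sum_i\sigma_i\kappa_iT_{ii}(z)$ with eigenvalue $\sum_i\sigma_i\kappa_i\lambda_i(z)\Lambda_i(z|\bar t)$ [9, 13]. "On-shell" alone means that all $\kappa_i=1$. The eigenvalue is then written $\tau(z|\bar t)$.

If $K$ is a constant invertible diagonal matrix, then $KT$ is again a model, and by (2) its Bethe vectors are constant multiples of those of $T$. A twist common to both states is therefore included in all our statements.

### 2.2. The matrix

Fix collections $\bar s,\bar t$ and a twist. The letters $s$ and $t$ denote elements of $\bar s$ and $\bar t$. Put

$$A_i(z)=\kappa_i\Lambda_i(z|\bar s),\qquad B_i(z)=\Lambda_i(z|\bar t),\qquad \hat s=s-1,\qquad \hat t=t+1.$$

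Let $W_i$ be the set of roots of colours $i-1$ and $i$ in $\bar s\cup\bar t$. Give them the weights

$$\rho_i(s)=\operatorname*{Res}_{z=s}A_i(z),\qquad \rho_i(t)=-\operatorname*{Res}_{z=t}B_i(z),$$

which are explicit products. Define $V_i\subset W_i$ by

$$V_i=\bar s^{i-1}\cup\bar t^{\,i}\quad(i\le m),\qquad V_i=\bar t^{\,i-1}\cup\bar s^{i}\quad(i>m).$$

This choice ensures that

$$A_i(\hat s)=0\quad(s\in V_i),\qquad B_i(\hat t)=0\quad(t\in V_i).\tag{4}$$

Attach a variable $x_w$ to each root $w\in\bar s\cup\bar t$. For $1\le i\le N$ and $v\in V_i$, define the linear form

$$L_{i,v}=\bigl(A_i(\hat v)-B_i(\hat v)\bigr)x_v-X_i(\hat v),\qquad X_i(z)=\sum_{w\in W_i}\frac{\rho_i(w)\,x_w}{z-w}.\tag{5}$$

Expanding $A_i-B_i$ in partial fractions gives the Laplacian form

$$L_{i,v}=(\kappa_i-1)x_v+\sum_{w\in W_i}\rho_i(w)\,\frac{x_v-x_w}{\hat v-w}.\tag{6}$$

Let $M$ be the coefficient matrix of these forms. Its rows are labelled by roots as follows, and are taken in the same order as the columns.

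* A root $v$ of colour other than $m$ lies in exactly one $V_i$. Row $v$ is $L_{i,v}$.
* For colour $m$, which occurs only if $n>0$, row $s^m_a$ is $L_{m,t^m_a}$ and row $t^m_a$ is $L_{m+1,t^m_a}$.

We need only the cases $\#\bar s^m=\#\bar t^m$ and $\#\bar s^m=\#\bar t^m+1$. In the second case the last root of $\bar s^m$ has no row, and we delete its column. Thus $M$ is always square.

The prefactor is

$$H=(-1)^{\#\bar t}\prod_{\nu=1}^{N-1}\frac{f(\bar t^\nu,\bar s^\nu)}{f_{\nu+1}(\bar s^{\nu+1},\bar s^\nu)f_{\nu+1}(\bar t^{\nu+1},\bar t^\nu)}\ \prod_{i=1}^N\prod_{s,t\in V_i}f(\hat s,\hat t)\ \prod_{a<b}\frac{s^m_a-s^m_b}{1-(s^m_a-s^m_b)^2}\ \prod_{a<b}\frac1{t^m_a-t^m_b}.\tag{7}$$

For $\mathfrak{gl}(N)$ the last two products are empty.

We call the pair $(\bar s,\bar t)$ *regular* if:

* all its roots are distinct, and no denominator in (6) or (7) vanishes;
* within each collection, no two roots of equal or adjacent colours differ by $1$;
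* $T$ is regular at the roots, and $\lambda_\nu\lambda_{\nu+1}\neq0$ at the roots of colour $\nu$.

### 2.3. The theorems

**Theorem 1 (scalar products).** *Let $(\bar s,\bar t)$ be regular, with $\#\bar s^\nu=\#\bar t^\nu=r_\nu$. Put $r_0=r_N=0$.*

**(a)** *Fix $k\in\{1,\dots,N\}$ and $\kappa\ne0$. Let $\bar s$ be on-shell with twist $\kappa_k=\kappa$ and $\kappa_i=1$ for $i\ne k$. Let $\bar t$ be on-shell. Then*

$$\mathbb C(\bar s)\,\mathbb B(\bar t)=\kappa^{-r_k}\,H\det M.$$

**(b)** *Let all $\kappa_i=1$ and let $\bar s$ be on-shell. Suppose only that $\bar t$ satisfies (3) for $\nu\ge2$. For $t\in\bar t^1$ put*

$$\beta_t=\frac{\Lambda_2(t|\bar t\setminus t)}{\alpha_1(t)\,\Lambda_1(t|\bar t\setminus t)}.$$

*Let $M^\beta$ be obtained by replacing $\rho_1(t)$ with $\beta_t\rho_1(t)$ in (5). Then*

$$\mathbb C(\bar s)\,\mathbb B(\bar t)=\frac{H\det M^\beta}{\prod_{t\in\bar t^1}\beta_t}.$$

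Let $e_k$ be the column vector with entry $1$ in the rows $L_{k,v}$, $v\in V_k$, and $0$ elsewhere. Let $M[k]$ be $M$ with any one column replaced by $e_k$. When all $\kappa_i=1$ and $\#\bar s^m=\#\bar t^m$, the columns of $M$ sum to zero by (6). So $\det M[k]$ does not depend on the column chosen.

**Theorem 2 (form factors).** *Let $i\le j$. Let $(\bar s,\bar t)$ be a regular pair of on-shell collections, not both empty. Suppose that $\#\bar s^\nu-\#\bar t^\nu$ equals $1$ for $i\le\nu<j$ and $0$ otherwise. Then*

$$\mathbb C(\bar s)\,T_{ij}(z)\,\mathbb B(\bar t)=\bigl(\tau(z|\bar s)-\tau(z|\bar t)\bigr)\,\sigma_jH\,\mathcal D_{ij},\qquad
\mathcal D_{ij}=\begin{cases}\det M[j],& j\le m,\\ \det M[i],& i>m,\\ \det M,& i\le m<j.\end{cases}$$

For other cardinalities the form factor vanishes by weight conservation. Applying $\Psi$, as in [1, Proposition 2.1], gives the entries below the diagonal:

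$$\mathbb C(\bar t)T_{ji}(z)\mathbb B(\bar s)=(-1)^{([i]+[j])\#\bar t^m}\,\mathbb C(\bar s)T_{ij}(z)\mathbb B(\bar t).$$

The formulas extend by continuity to limits of regular pairs. If the two states acquire a common root of colour $\nu$, the limit involves $\alpha_\nu'$, as it does in ranks one and two. Expectation values, where $\bar s=\bar t$, already follow from the norm formula [9] by differentiating the eigenvalue in the twist.

**Corollary (local operators).** *Consider the $SU(N)$ chain $T(u)=(u+P_{0L})\cdots(u+P_{01})$, where $P$ is the permutation. Let $E^{(p)}_{ji}$ be a matrix unit at site $p$. Under the hypotheses of Theorem 2,*

$$\mathbb C(\bar s)\,E^{(p)}_{ji}\,\mathbb B(\bar t)=\eta^{p-1}(\eta-1)\,H\det M[j],\qquad \eta=\frac{f(\bar s^1,0)}{f(\bar t^1,0)}.$$

*Proof.* The operator $U=\operatorname{tr}T(0)$ is the cyclic shift, and $T_{ij}(0)=E^{(1)}_{ji}U$. Hence $E^{(p)}_{ji}=U^{p-1}T_{ij}(0)U^{-p}$, as in [17]. Apply Theorem 2 with $\tau(0|\bar t)=f(\bar t^1,0)$. ∎

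**Two checks of the conventions.** For $\mathfrak{gl}(3)$ with $\bar s=(0;2)$, $\bar t=(3;7)$ and $k=2$, one finds $H=\frac{512}{675}$ and $\det M=-\frac3{256}(\kappa-1)(6\kappa-5)$. This agrees with the four-term sum (8) below.

For $\mathfrak{gl}(2|1)$ with $\bar s=(0;\,2,-2)$ and $\bar t=(4;7)$, one finds $H=-\frac{32}{81}$ and $\mathcal D_{23}=\frac3{640}$. The resulting value $\sigma_3H\mathcal D_{23}=\frac1{540}$ agrees with the formula for $\mathfrak F^{(2,3)}$ in [1].

## 3. Preliminaries

### 3.1. Published results used

For coloured roots define

$$\zeta(u,v)=\begin{cases}\gamma_\nu(u,v)&\text{if }u,v\text{ both have colour }\nu,\\ 1/f_{\nu+1}(u,v)&\text{if }u\text{ has colour }\nu+1\text{ and }v\text{ has colour }\nu,\\ 1&\text{otherwise.}\end{cases}$$

Write $\alpha(w)=\alpha_\nu(w)$ when $w$ has colour $\nu$. Besides the properties of Bethe vectors recalled above, we use three facts.

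**(F1) Sum formula** ([8, §4.2], in the form given in [9, §3.3]). There are model-independent rational functions $Z$, symmetric in each colour and with $Z(\emptyset|\emptyset)=1$, such that

$$\mathbb C(\bar s)\mathbb B(\bar t)=\sum\alpha(\bar s_{\rm I})\,\alpha(\bar t_{\rm II})\,\zeta(\bar s_{\rm II},\bar s_{\rm I})\,\zeta(\bar t_{\rm I},\bar t_{\rm II})\,Z(\bar s_{\rm I}|\bar t_{\rm I})\,Z(\bar t_{\rm II}|\bar s_{\rm II}).\tag{8}$$

The sum is over partitions $\bar s=\bar s_{\rm I}\sqcup\bar s_{\rm II}$ and $\bar t=\bar t_{\rm I}\sqcup\bar t_{\rm II}$ with $\#\bar s^\nu_{\rm I}=\#\bar t^\nu_{\rm I}$ for all $\nu$.

**(F2) Residues** [9, Proposition 3.1]. Let $s_*\in\bar s$ and $t_*\in\bar t$ have the same colour, and put $\bar s'=\bar s\setminus s_*$, $\bar t'=\bar t\setminus t_*$. Then $Z$ has a simple pole at $s_*=t_*$, and

$$(t_*-s_*)Z(\bar s|\bar t)\big|_{s_*=t_*=w}=\sigma_{\mu+1}\,\zeta(\bar t',w)\,\zeta(w,\bar s')\,Z(\bar s'|\bar t'),\tag{9}$$

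where $\mu$ is the colour of $s_*$, $t_*$ and $w$.

**(F3) Highest weight property** ([13]; see also [11, §5.2] and [14, Lemma 4.2 and §6]). Suppose $T(u)=1+O(1/u)$, and put $E_\nu=\lim_{u\to\infty}uT_{\nu,\nu+1}(u)$. If $\bar s$ is on-shell, then $\mathbb C(\bar s)E_\nu=0$.

### 3.2. Universality

**Lemma 4.** *The vacuum expectation of a product of entries $T_{ij}(u)$ at distinct points is a model-independent polynomial in the values $\lambda_l(u)$ and the quantities $1/(u-v)$.*

*Proof.* Let $p$ be the largest index in the product. If $p$ occurs as a first index, relation (1) moves it to the rightmost factor. There $T_{pj}(u)|0\rangle=\delta_{pj}\lambda_p(u)|0\rangle$, and we use induction on the length. If $p$ occurs only as a second index, relation (1) with its two factors interchanged moves it to the leftmost factor, which annihilates $\langle0|$. ∎

By (2) and Lemma 4, scalar products and form factors are Laurent polynomials in the values $\lambda_l(u)$. Their *coefficients* are model-independent rational functions of the roots and of $z$.

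Call a tensor product of evaluation Verma modules a *standard model*. It has $T(u)=1+O(1/u)$ and $\lambda_l(u)=\prod_a\bigl(1+\mu_{la}/(u-\xi_a)\bigr)$, with arbitrary $\mu_{la}$ and $\xi_a$. Hence every $N$-tuple of rational functions equal to $1$ at infinity occurs. In particular, the values of the $\lambda_l$ at finitely many points can be prescribed freely.

We may therefore treat these values as independent variables, and (3) as equations that determine some of them. By continuity, it suffices to prove the theorems for generic roots.

Let $\bar t+y$ denote the translate of all roots of $\bar t$ by $y$.

**Lemma 5.** *For generic nonempty $\bar s,\bar t$, the coefficients of $\mathbb C(\bar s)\mathbb B(\bar t+y)$ tend to zero as $y\to\infty$. Their only poles in $y$ are simple poles at $y=s-t$, where $s$ and $t$ have the same colour.*

*Proof.* The numerical coefficients in (2) are translation invariant. By Lemma 4, poles can occur only at the points $y=s-t$.

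Suppose $s$ and $t$ have different colours. The variables $\alpha(w)$ in (8) can still be prescribed independently at $y=s-t$, and in a standard model the scalar product is regular there. If there were a pole, its leading Laurent coefficient would be a nonzero polynomial in these variables that vanishes identically. So there is no pole. For equal colours the pole is simple by (F2).

For the decay, write the RTT relation as

$$T_1(s)T_2(t+y)=R^{-1}T_2(t+y)T_1(s)R,\qquad R=1+O(1/y).$$

Use it to move all operators of $\mathbb C(\bar s)$ to the right of those of $\mathbb B(\bar t+y)$. Give $T_{ij}$ the *height* $i-j$. Each monomial in $\mathbb C(\bar s)$ has positive total height, so it annihilates $|0\rangle$. The leading term therefore vanishes. Every other term is $O(1/y)$ times a vacuum expectation whose coefficients are bounded, by Lemma 4. ∎

## 4. Proof of Theorem 1

We treat both parts together. In (a), put all $\beta_t=1$. In (b), put $k=1$, $\kappa=1$ and $\beta_t=1$ for $t\notin\bar t^1$, and write $M$ for $M^\beta$. Regard $\kappa$ and the $\beta_t$ as constants.

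Let $S(\bar s,\bar t)$ be the rational function obtained from (8) by substituting

$$\alpha_\nu(s)=\frac{\kappa_{\nu+1}\Lambda_{\nu+1}(s|\bar s\setminus s)}{\kappa_\nu\Lambda_\nu(s|\bar s\setminus s)},\qquad
\alpha_\nu(t)=\frac{\Lambda_{\nu+1}(t|\bar t\setminus t)}{\beta_t\Lambda_\nu(t|\bar t\setminus t)}.\tag{10}$$

Put

$$D(\bar s,\bar t)=\frac{H\det M}{\kappa^{r_k}\prod_t\beta_t}.$$

We prove $S=D$ by induction on $\sum r_\nu$. Both equal $1$ when there are no roots.

The function $D$ does not depend on the numbering of the roots. For colour $m$ a transposition changes the signs of both $\det M$ and $H$. For other colours it changes neither.

Fix generic nonempty $\bar s,\bar t$, and consider $S$ and $D$ at $(\bar s,\bar t+y)$ as rational functions of $y$. The values (10) and the weights $\rho_i(w)$ do not depend on $y$. By Lemma 5, $S$ vanishes at infinity and has only simple poles, at collisions of two roots of the same colour. We show that $D$ has the same poles, residues and limit. Below, $t$ denotes a translated root.

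### Step 1. The other poles of $D$ cancel

By (5) and (7), the remaining candidates are $s-t=1$ and $s-t=2$. By genericity, only one pair $(s,t)$ is involved at a time.

At $s-t=1$, a form $L_{i,v}$ can be singular only if $\{v,w\}=\{s,t\}$ with $v\in V_i$ and $w\in W_i$. Its polar part is

$$\rho_i(w)\,\frac{x_v-x_w}{\hat v-w}.$$

The modified weights in (b) do not occur here, because $V_1$ contains no root of $\bar s$. All polar parts are thus multiples of the single form $x_s-x_t$. So $\det M$ has at most a simple pole.

If $s$ and $t$ have the same colour, the factor $f(t,s)$ of $H$ cancels this pole. If their colours differ, both lie in $V_i$, and the pole is cancelled by

$$f(\hat s,\hat t)=\frac{s-t-1}{s-t-2}.$$

At $s-t=2$, the only singular factor is this same $f(\hat s,\hat t)$, with $s,t\in V_i$. Here $\hat s=\hat t$, so both $A_i$ and $B_i$ vanish at that point by (4). Hence $L_{i,s}=L_{i,t}$ and $\det M=0$, which cancels the pole.

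### Step 2. The residues agree

Let $s_*,t_*$ of colour $\mu$ collide at $w$. We may take them to be the last roots of that colour. Primes denote objects built from the remaining roots. Put

$$\beta=\beta_{t_*},\qquad \varepsilon=(-1)^{\delta_{\mu m}(r_m-1)},\qquad \delta=\alpha(s_*)-\alpha(t_*)=\frac{A'_{\mu+1}(w)}{A'_\mu(w)}-\frac{B'_{\mu+1}(w)}{\beta B'_\mu(w)}.$$

**The residue of $S$.** A term of (8) is singular only if $s_*$ and $t_*$ both lie in part I or both lie in part II. Apply (9) to these two terms and add. The result is the corresponding term of the sum (8) for $(\bar s',\bar t')$, multiplied by

$$\frac{\sigma_{\mu+1}\,\delta}{t_*-s_*}\ \zeta(\bar s'\cup\bar t',w)\prod_{u\in\bar s'_{\rm I}\cup\bar t'_{\rm II}}\frac{\zeta(w,u)}{\zeta(u,w)}.$$

The root $w$ contributes the factor $\zeta(u,w)/\zeta(w,u)$ to the value (10) of $\alpha(u)$, with an extra minus sign if $u$ and $w$ both have colour $m$. The set $\bar s'_{\rm I}\cup\bar t'_{\rm II}$ contains exactly $r_\mu-1$ roots of colour $\mu$. So the last product converts the values (10) into those for the smaller collections, up to the sign $\varepsilon$. Therefore

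$$(t_*-s_*)\,S\ \longrightarrow\ \varepsilon\,\sigma_{\mu+1}\,\delta\ \zeta(\bar s'\cup\bar t',w)\,S'.\tag{11}$$

**The determinant.** The matrix $M$ is regular at the collision. For $i\notin\{\mu,\mu+1\}$ we have $L_{i,v}=L'_{i,v}$.

Let $i\in\{\mu,\mu+1\}$. Exactly one of $s_*,t_*$ lies in $V_i$. Call it $v_i$, and put $p_i=\hat v_i$. At the collision,

$$A_i=\phi_iA_i',\qquad B_i=\phi_iB'_i,\qquad \phi_i(z)=\frac{z-p_i}{z-w}.$$

Hence $\rho_i(u)=\phi_i(u)\rho_i'(u)$ for every remaining root $u$. It follows that $X_i-\phi_iX_i'$ has no pole except at $w$. It also vanishes at infinity, so

$$X_i(z)=\phi_i(z)X'_i(z)+\frac{w-p_i}{z-w}\,\ell_i,\tag{12}$$

where

$$\ell_\mu=A'_\mu(w)x_{s_*}-\beta B'_\mu(w)x_{t_*}-X'_\mu(w),$$

$$\ell_{\mu+1}=A'_{\mu+1}(w)x_{s_*}-B'_{\mu+1}(w)x_{t_*}-X'_{\mu+1}(w).$$

Substituting (12) in (5) gives

$$L_{i,v_i}=\ell_i,\qquad L_{i,v}=\phi_i(\hat v)L'_{i,v}-\frac{w-p_i}{\hat v-w}\,\ell_i\quad(v\in V_i').$$

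Row operations remove the multiples of $\ell_i$. The matrix is then block triangular, since the forms $L'_{i,v}$ do not involve $x_{s_*}$ or $x_{t_*}$.

The determinant of $(\ell_\mu,\ell_{\mu+1})$ with respect to $(x_{s_*},x_{t_*})$ is $\beta A'_\mu(w)B'_\mu(w)\,\delta$. The row $\ell_\mu$ is labelled $t_*$ if $\mu<m$ and $s_*$ if $\mu\ge m$, which gives the sign $-\sigma_{\mu+1}$. Thus

$$\det M=-\sigma_{\mu+1}\,\beta A'_\mu(w)B'_\mu(w)\,\delta\ \Phi\det M',\qquad \Phi=\prod_{i=\mu}^{\mu+1}\prod_{v\in V'_i}\phi_i(\hat v).\tag{13}$$

**The prefactor.** We claim that

$$(t_*-s_*)\,\frac{H\,\Phi}{H'}\ \longrightarrow\ -\,\frac{\varepsilon\,\zeta(\bar s'\cup\bar t',w)}{\Lambda_\mu(w|\bar s')\,\Lambda_\mu(w|\bar t')}.\tag{14}$$

The sign $(-1)^{\#\bar t}$ and the factor $(t_*-s_*)f(t_*,s_*)$ together give $-1$.

We have $\phi_i(z)=f(z,w)$ if $v_i=s_*$, and $\phi_i(z)=f(w,z)$ if $v_i=t_*$. Let $u\in V_i'$. By the identity $f(a-1,b)f(b,a)=1$, the value $\phi_i(\hat u)$ is the reciprocal of the factor of $H$ that couples $u$ to the colliding root of the other collection. If $u$ has colour $\mu$, that factor is of type $f(t,s)$. Otherwise it is of type $f(\hat s,\hat t)$.

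After these cancellations, a remaining root $u$ contributes the following to $H\Phi/H'$.

| Root $u$ | Contribution |
|---|---|
| colour $\mu+1$ | $1/f_{\mu+1}(u,w)$ |
| colour $\mu-1$ | $1/f_\mu(w,u)$ |
| $\mu=m$ and $u\in\bar s^m$ (in no $V_i$) | $f(w,u)\,\dfrac{u-w}{1-(u-w)^2}=\dfrac{-1}{u-w+1}$ |
| $\mu=m$ and $u\in\bar t^m$ (in both $V_m$ and $V_{m+1}$) | $\dfrac1{f(u,w)(u-w)}=\dfrac1{u-w+1}$ |
| any other | $1$ |

Each entry equals $\zeta(u,w)/\Lambda_\mu(w|\{u\})$, except for the minus sign in the third line. These signs multiply to $\varepsilon$. This proves (14).

Multiply (13) by (14). The factor $\beta\kappa_\mu$ is cancelled by the denominator in the definition of $D$, and we obtain (11) with $D,D'$ in place of $S,S'$. By induction $S'=D'$, so the residues agree.

### Step 3. $D$ vanishes at infinity

As $y\to\infty$, both $H$ and $M$ have finite limits. We show that the limit of $M$ is singular.

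Let $a$ and $b$ be the smallest and largest colours present. At least one of the indices $a$ and $b+1$ differs from $k$. Call it $i$. Then $\kappa_i=1$, the weights $\rho_i$ are unmodified, and $W_i$ contains only one colour $\nu$. The set $U=V_i$ is nonempty and equals $\bar s^\nu$ or $\bar t^\nu$. The corresponding function $A_i$ or $B_i$ is

$$\Lambda(z)=\prod_{u\in U}\frac{z-\hat u}{z-u}.$$

Up to a common sign, the rows $L_{i,u}$ tend to the translation invariant forms

$$x_u+\sum_{w\in U}\frac{\operatorname{Res}_w\Lambda}{\hat u-w}\,x_w\qquad(u\in U).\tag{15}$$

Put

$$G(z)=\prod_{u\in U}\frac1{z-\hat u}=\sum_{u\in U}\frac{g_u}{z-\hat u},\qquad g_u=\prod_{u'\in U\setminus u}\frac1{u-u'}.$$

Multiply (15) by $g_u$ and sum over $u$. The coefficient of $x_w$ is $g_w-\operatorname{Res}_w(G\Lambda)$. This is zero, because $G\Lambda=\prod_{u\in U}(z-u)^{-1}$. The limiting rows are therefore linearly dependent, and $D\to0$.

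By Steps 1–3, $S-D$ is a rational function of $y$ that has no poles and vanishes at infinity. Hence $S=D$. ∎

## 5. Proof of Theorem 2

### 5.1. Diagonal entries

Let $i=j=k$. Keep the roots fixed, and divide the values $\lambda_k(s)$, $s\in\bar s$, by $\kappa$. Then $\bar s$ is on-shell with twist $\kappa_k=\kappa$, and $\bar t$ remains on-shell. Let $\tau_\kappa(z|\bar s)$ be the twisted eigenvalue.

The two transfer matrices differ by $(\kappa-1)\sigma_kT_{kk}(z)$. Theorem 1(a) therefore gives

$$(\kappa-1)\,\sigma_k\,\mathbb C(\bar s)T_{kk}(z)\mathbb B(\bar t)=\bigl(\tau_\kappa(z|\bar s)-\tau(z|\bar t)\bigr)\,\kappa^{-r_k}H\det M.$$

By (6), the columns of $M$ sum to $(\kappa-1)e_k$, so $\det M=(\kappa-1)\det M[k]$. Divide by $\kappa-1$ and let $\kappa\to1$, using Lemma 4 for continuity. This proves the case $i=j$.

### 5.2. Sending a root to infinity

By §3.2 we may work in a standard model. For an additional root $w$ of colour $\nu$, put

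$$c_\nu(w)=w\quad(\nu\ne m),\qquad c_m(w)=w(-w)^{\#\bar t^m}.$$

We need the known relation between infinite roots and zero modes [5, 11], with its exact sign:

$$\lim_{w\to\infty}c_\nu(w)\,\mathbb B(\bar t\cup w)=E_\nu\,\mathbb B(\bar t).\tag{16}$$

It follows from (2). If $\bar t$ has no colour smaller than $\nu$, take $u_a=w$. Only the term $j=\nu+1$ survives, and it gives (16).

Otherwise use induction on $\#\bar t$. The terms in which $w$ is not one of the $u$'s tend to the right side of (2) for $\bar t$, with $T_{aj}$ replaced by $\pm T_{aj}E_\nu$. The sign is minus exactly when both operators are odd. Of the terms with $u_\nu=w$, only those with $j=\nu+1$ survive. They give the $j=\nu$ terms of (2), with $T_{a\nu}$ replaced by $\sigma_\nu T_{a,\nu+1}$. Since $[E_\nu,T_{aj}\}=\delta_{j\nu}\sigma_\nu T_{a,\nu+1}$ for $a<\nu$, the total is $E_\nu\mathbb B(\bar t)$.

Now let $i<j$. Relation (1) gives

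$$[E_i,T_{i+1,j}(z)]=-T_{ij}(z)\quad(i<m),\qquad [E_{j-1},T_{i,j-1}(z)]=\sigma_{j-1}T_{ij}(z).$$

Choose

$$(i',j',\nu)=\begin{cases}(i+1,\ j,\ i),& i<m,\\ (i,\ j-1,\ j-1),& i\ge m.\end{cases}$$

In both cases, (F3) and (16) give

$$\sigma_j\,\mathbb C(\bar s)T_{ij}(z)\mathbb B(\bar t)=\lim_{w\to\infty}c_\nu(w)\,\sigma_{j'}\,\mathbb C(\bar s)T_{i'j'}(z)\mathbb B(\bar t\cup w).\tag{17}$$

We claim that in this limit $\bar t\cup w$ may be taken on-shell at finite $w$. The expression under the limit is a Laurent polynomial in the values $\lambda_l(u)$, $u\in\bar s\cup\bar t\cup\{z,w\}$, with coefficients rational in $w$. By (16) it has a finite limit in every model $KT$ with $T$ standard and $K$ invertible diagonal. In these models the limiting values of all the variables, including $\lambda_l(\infty)=K_{ll}$, are arbitrary nonzero numbers. Considering the leading power of $w$ shows that every coefficient has a finite limit.

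We may therefore replace the values $\lambda_l(u)$ by any $w$-dependent values with the same limits. The Bethe equations for $\bar t\cup w$ tend to those for $\bar t$, together with $\alpha_\nu(w)=1$. So the values can be chosen to keep both $\bar s$ and $\bar t\cup w$ on-shell, as claimed.

We now use induction on $j-i$. Since $\tau(z|\bar t\cup w)\to\tau(z|\bar t)$, it remains by (17) to prove

$$c_\nu(w)\,(H\mathcal D_{i'j'})(\bar s,\bar t\cup w)\ \longrightarrow\ (H\mathcal D_{ij})(\bar s,\bar t).\tag{18}$$

### 5.3. The limit of the determinant

List $w$ last in its colour. Formula (7) gives

$$w^{-1}c_\nu(w)\,H(\bar s,\bar t\cup w)\to-H(\bar s,\bar t).$$

So we must show that $w\,\mathcal D_{i'j'}(\bar s,\bar t\cup w)\to-\mathcal D_{ij}(\bar s,\bar t)$.

By (6), all entries of column $w$, and all coefficients of the forms $L_{l,w}$, are $O(1/w)$. The other entries tend to those for $(\bar s,\bar t)$.

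The row labelled $w$ is $L_{l,w}$, where $l=i$ if $i<m$ and $l=j$ if $i\ge m$. Its diagonal entry, multiplied by $w$, tends to the sum of the weights $\rho_l(u)$ of the pair $(\bar s,\bar t)$. This sum is the coefficient of $1/z$ in $A_l-B_l$ at infinity:

$$\sigma_l\bigl[(\#\bar s^{l-1}-\#\bar t^{\,l-1})-(\#\bar s^{l}-\#\bar t^{\,l})\bigr]=-1.$$

If $\mathcal D_{i'j'}$ involves a column replaced by some $e_k$, choose that column different from $w$. In each case $k\ne l$, so $e_k$ has entry zero in row $w$.

Multiply row $w$ by $w$. The matrix now converges. In the limit, column $w$ has $-1$ on the diagonal and zeros elsewhere. Expanding along this column gives the factor $-1$ and removes row and column $w$.

If $(i,j)\ne(m,m+1)$, the remaining matrix is the one that defines $\mathcal D_{ij}(\bar s,\bar t)$.

If $(i,j)=(m,m+1)$, choose the column replaced by $e_m$ to be that of the last root $s_*$ of $\bar s^m$. Row $s_*$ comes from $L_{m,w}$. Its diagonal entry is now $1$, and its other entries tend to zero. Removing this row and column leaves the matrix $M$ of $(\bar s,\bar t)$.

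This proves (18) and Theorem 2. ∎

## 6. Trigonometric models

Let $n=0$ and $q^4\ne0,1$. Replace $f$, and all $f_i$ and $\gamma_\nu$, by

$$f(u,v)=\frac{qu-q^{-1}v}{u-v}.$$

Take the $R$-matrix

$$R(u,v)=f(u,v)\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}E_{ii}\otimes E_{jj}+\frac{q-q^{-1}}{u-v}\sum_{i<j}\bigl(uE_{ij}\otimes E_{ji}+vE_{ji}\otimes E_{ij}\bigr),$$

and normalize the Bethe vectors as in [10]. The Bethe equations and eigenvalues keep their form.

Facts (F1) and (F2) are replaced by their analogues in [10, §§4.2–4.3]. In (8), the last factor becomes a second, conjugate highest coefficient. Both highest coefficients satisfy (9) with $\sigma_{\mu+1}$ replaced by $(q-q^{-1})w$.

Fix $k$ and put $\hat s=q^{-2}s$ and $\hat t=q^2t$. Define $A_i,B_i,\rho_i,V_i$ and $H$ as before. Define $M$ by (5), now with

$$X_i(z)=\sum_{w\in W_i}\Bigl(\frac zw\Bigr)^{\epsilon_i}\frac{\rho_i(w)\,x_w}{z-w},\qquad \epsilon_i=\begin{cases}1,&i<k,\\0,&i\ge k.\end{cases}$$

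In the definition of a regular pair, require the roots to be nonzero, and replace "differ by $1$" with "have ratio $q^2$".

**Theorem 3.** *Under the hypotheses of Theorem 1(a),*

$$\mathbb C(\bar s)\mathbb B(\bar t)=q^{-2r_{k-1}}\kappa^{-r_k}\,H\det M.$$

*If $\kappa=1$ and the collections are nonempty, then*

$$\mathbb C(\bar s)T_{kk}(z)\mathbb B(\bar t)=\bigl(\tau(z|\bar s)-\tau(z|\bar t)\bigr)\,q^{-r_{k-1}-r_k}\,H\det M[k].$$

*Proof.* Follow §4 with the dilation $\bar t\mapsto y\bar t$ in place of the translation, and include $q^{-2r_{k-1}}$ in $D$. We show that $S-D$ has no poles for $y\neq0$, is bounded at $y=\infty$, and vanishes at $y=0$.

*The function $S$.* Lemma 4 holds with $u/(u-v)$ and $v/(u-v)$ in place of $1/(u-v)$, by the same proof. Diagonally twisted tensor products of evaluation Verma modules again realize arbitrary nonzero values of the $\lambda_l$. The numerical coefficients of the Bethe vectors are dilation invariant [10, §4.1]. Hence $S$ is bounded at $y=0$ and $y=\infty$. As in Lemma 5, it has only simple poles, at collisions of equal colours.

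As $y\to0$, the matrices $R(s,yt)^{\pm1}$ tend to matrices that are upper triangular in the first tensor factor. At leading order, moving $T_{ij}(s)$ to the right therefore produces only entries $T_{i'j'}(s)$ with $i'\ge i$ and $j'\le j$. The total height of the $\bar s$-operators stays positive, so $S\to0$.

*Poles of $D$.* Step 1 applies unchanged, with $s=q^2t$ and $s=q^4t$ in place of $s-t=1$ and $s-t=2$.

*Residues.* In Step 2 we now have $\phi_\mu(z)=f(w,z)$ and $\phi_{\mu+1}(z)=f(z,w)$. Equation (12) becomes

$$X_i(z)=\phi_i(z)X_i'(z)+\phi_i(\infty)\Bigl(\frac zw\Bigr)^{\epsilon_i}\frac{w-p_i}{z-w}\,\ell_i.$$

The two distinguished rows are $q^{2\epsilon_\mu-1}\ell_\mu$ and $q^{1-2\epsilon_{\mu+1}}\ell_{\mu+1}$. So (13) gains a factor $q^2$ exactly when $\mu=k-1$, and the normalization $q^{-2r_{k-1}}$ cancels it.

The cancellations in (14) follow from $f(q^{-2}a,b)f(b,a)=1$. The factor $(t_*-s_*)f(t_*,s_*)$ tends to $(q-q^{-1})w$, which matches the modified (9). Thus the residues agree.

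*Limits of $D$.* The entries of $M$ and the prefactor $H$ are bounded at $y=0$ and $y=\infty$. Let $y\to0$. Let $a$ and $b$ be the smallest and largest colours present, and define $\Lambda$ from $U$ as in Step 3.

Suppose $b\ge k$. Take $i=b+1$, $U=\bar s^b$ and $d=r_b$. Then $\epsilon_i=0$, and the rows $L_{i,u}$ tend to $-q^d$ times the forms (15). Use $G(z)=z^{d-1}/\prod_{u\in U}(z-\hat u)$. Its residue at $\hat u$ is $g_u=u^{d-1}/\prod_{u'\ne u}(u-u')$, which equals $\operatorname{Res}_u(G\Lambda)$. The limiting rows are dependent, as in Step 3.

Otherwise $a<k$. Take $i=a$, $U=\bar t^a$ and $d=r_a$. Then $\epsilon_i=1$, and the rows tend to the dilation invariant forms

$$q^dx_u+q^{-d}\sum_{w\in U}\frac{\hat u}{w}\,\frac{\operatorname{Res}_w\Lambda}{\hat u-w}\,x_w.$$

Use $G(z)=\prod_{u\in U}(z-\hat u)^{-1}$, whose residues are $g_u=q^{2-2d}/\prod_{u'\ne u}(u-u')$. Multiply row $u$ by $g_u/\hat u$ and sum. The coefficient of $x_w$ is

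$$w^{-1}\bigl(q^{d-2}g_w-q^{-d}\operatorname{Res}_w(G\Lambda)\bigr)=0.$$

In both cases $D\to0$. Hence $S=D$, which is the first formula.

For the second formula, set all $x_w=1$. Then $L_{i,v}$ equals $(A_i-B_i)(0)$ for $i<k$ and $(A_i-B_i)(\infty)$ for $i\ge k$. So the columns of $M$ sum to $(\kappa-1)q^{r_{k-1}-r_k}e_k$, and the argument of §5.1 completes the proof. ∎

## References

HLPRS stands for A. Hutsalyuk, A. Liashyk, S. Z. Pakuliak, E. Ragoucy and N. A. Slavnov.

1. HLPRS, *Form factors of the monodromy matrix entries in $\mathfrak{gl}(2|1)$-invariant integrable models*, arXiv:1607.04978.
2. N. A. Slavnov, Theor. Math. Phys. 79 (1989) 502.
3. N. Kitanine, J. M. Maillet, V. Terras, Nucl. Phys. B 554 (1999) 647.
4. S. Belliard, S. Pakuliak, E. Ragoucy, N. A. Slavnov, arXiv:1207.0956 and arXiv:1211.3968.
5. S. Pakuliak, E. Ragoucy, N. A. Slavnov, arXiv:1406.5125, and *Zero modes method and form factors in quantum integrable models*, arXiv:1412.6037.
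6. HLPRS, *Scalar products of Bethe vectors in models with $\mathfrak{gl}(2|1)$ symmetry 2. Determinant representation*, arXiv:1606.03573.
7. N. A. Slavnov, *Scalar products in $GL(3)$-based models with trigonometric $R$-matrix. Determinant representation*, arXiv:1501.06253.
8. HLPRS, *Scalar products of Bethe vectors in the models with $\mathfrak{gl}(m|n)$ symmetry*, arXiv:1704.08173.
9. HLPRS, *Norm of Bethe vectors in models with $\mathfrak{gl}(m|n)$ symmetry*, arXiv:1705.09219.
10. HLPRS, *Scalar products and norm of Bethe vectors for integrable models based on $U_q(\widehat{\mathfrak{gl}}_n)$*, SciPost Phys. 4 (2018) 006, arXiv:1711.03867.
11. S. Pakuliak, E. Ragoucy, N. Slavnov, *Nested algebraic Bethe ansatz in integrable models: recent results*, SciPost Phys. Lect. Notes 6 (2018), arXiv:1803.00103.
12. A. Cavaglià, N. Gromov, F. Levkovich-Maslyuk, arXiv:1907.03788; N. Gromov, F. Levkovich-Maslyuk, P. Ryan, arXiv:2011.08229; N. Gromov, N. Primi, P. Ryan, arXiv:2202.01591; T. Bargheer, C. Bercini, G. Lefundes, P. Ryan, arXiv:2603.26617.
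13. HLPRS, *Current presentation for the super-Yangian double $DY(\mathfrak{gl}(m|n))$ and Bethe vectors*, arXiv:1611.09620.
14. HLPRS, *Actions of the monodromy matrix elements onto $\mathfrak{gl}(m|n)$-invariant Bethe vectors*, arXiv:2005.09249.
15. I. Kostov, Y. Matsuo, *Inner products of Bethe states as partial domain wall partition functions*, arXiv:1207.2562.
16. V. E. Korepin, Commun. Math. Phys. 86 (1982) 391; A. G. Izergin, Sov. Phys. Dokl. 32 (1987) 878.
17. J. M. Maillet, V. Terras, *On the quantum inverse scattering problem*, Nucl. Phys. B 575 (2000) 627.
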